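\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Optimal bounds for cyclic covers and complements]
{Optimal Bounds for the Hyperbolicity of Cyclic Covers and Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a smooth Brody hyperbolic member of a base-point-free ample linear
system on a smooth projective variety of dimension $n\geq 3$. We show that the
degree $d$ cyclic cover branched along a generic small deformation of $mH$ is
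Brody hyperbolic when $m(1-1/d)>n$, and that the complement of the branch
divisor is hyperbolically embedded when $m>n$. Both bounds improve those of
Y.~Liu, and both are optimal for every $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{entire curve} in a complex space is a non-constant holomorphic map
from $\bC$, and a space without entire curves is \textit{Brody hyperbolic}.
The conjectures of Kobayashi, Green--Griffiths and Lang lead one to expect that
a cover branched along a sufficiently positive general divisor is Brody
hyperbolic. We ask how positive the divisor has to be in the following setting.

Let $X$ be a smooth projective variety of dimension $n$, let $L$ be an ample and
globally generated line bundle on $X$, and let $H\in|L|$ be smooth and Brody
hyperbolic. Let $S$ be a generic small deformation of $mH$
(Definition~\ref{generic}). When $d\geq2$ divides $m$, we write $Y\to X$ for the
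degree $d$ cyclic cover branched along $S$.

\begin{thm}[Liu {\cite[Theorems 2, 6, 16, 18]{liu}}]\label{liu}
The cover $Y$ is Brody hyperbolic for $m\geq d\lceil\frac{n+2}{d-1}\rceil$.
The numerator $n+2$ can be lowered to $n+1$ if $d$ is prime to $6$ or if
$X\setminus H$ is Brody hyperbolic, and to $n$ if $X\setminus H$ is Brody
hyperbolic and $d$ is odd. For $m\geq n+2$, both $S$ and $X\setminus S$ are
Brody hyperbolic.
\end{thm}

Much has been proved since. Liu \cite{liu2} found a hyperbolic double plane with
branch curve of the least possible degree $10$. For very ample $L$, Brotbek and
Deng \cite{bd} treated general divisors in $|L^{\otimes m}|$, their complements
and their degree $m$ cyclic covers, with $m$ of order $n^{2n+6}$. Guo, Hou and
Xie \cite{ghx1} proved that for large $n$ almost every hypersurface of degree at
least $2n+1$ in $\bP^n$ has hyperbolic complement, and they announce an
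extension to cyclic covers. They also proved the Green--Griffiths--Lang
conjecture for surfaces \cite{ghx2}. Examples on $\bP^n$ can be pulled back to
$X$ by a finite morphism, but this gives a threshold of about $2n$ in place of
$n+2$. As far as we know, the bounds of Theorem~\ref{liu} have remained the best
ones for $n\geq3$, and their optimality has not been decided.

Our first result shows that they are not optimal.

\begin{thm}\label{main}
Let $n\geq 3$. Then $Y$ is Brody hyperbolic in each of the following cases:
\begin{enumerate}
\item $m\geq d\lceil\frac{n+1}{d-1}\rceil$;
\item $d$ is prime to $6$ and $m\geq d\lceil\frac{n}{d-1}\rceil$.
\end{enumerate}
\end{thm}

No assumption is made on $X\setminus H$. The next theorem shows that the new
bounds are optimal, even if the branch divisor may be chosen freely.

\begin{thm}\label{sharp}
For every $n\geq3$ there is a smooth hypersurface $X\subset\bP^{n+1}$ that has a
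smooth Brody hyperbolic hyperplane section and the following properties.
\begin{enumerate}
\item Let $d\geq 2$ divide $m$, and suppose that neither condition of
Theorem~\ref{main} holds. Exclude the case $m=d=n+1\equiv\pm2\pmod{12}$. Then for
every $S\in|\cO_X(m)|$, the degree $d$ cyclic cover branched along $S$ contains
a rational or elliptic curve.
\item If $m\leq n$, there is no $S\in|\cO_X(m)|$ for which $S$ and
$X\setminus S$ are both Brody hyperbolic.
\end{enumerate}
\end{thm}

For instance, the exact bound for double covers is $m\geq 2n+2$. The least
admissible $m$ is determined for all $n\geq3$ and all $d$, except when
$d=n+1\equiv\pm2\pmod{12}$. There we leave the single value $m=d$ undecided
(Remark~\ref{open}). For $n=2$, Theorem~\ref{main} holds unless $(X,L)$ is a
scroll, and for scrolls Liu's bound is optimal (Example~\ref{scroll}).

The obstruction in Theorem~\ref{sharp} is a divisor covered by \textit{lines},
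that is, by rational curves of $L$-degree one. Further hypotheses allow us to go
lower.

\begin{thm}\label{lower}
Let $n\geq3$ and $m\geq d\lceil\frac{n}{d-1}\rceil$. Then $Y$ is Brody
hyperbolic in each of the following cases:
\begin{enumerate}
\item $d$ is odd and the union of the lines in $X$ has codimension at least $2$;
\item $X\setminus H$ is Brody hyperbolic.
\end{enumerate}
\end{thm}

For complements we obtain the bound that matches Theorem~\ref{sharp}(2). The
same proof gives an orbifold statement, in which $d$ need not divide $m$.

\begin{thm}\label{complement}
Let $n\geq3$.
\begin{enumerate}
\item If $m\geq n+1$, then $S$ and $X\setminus S$ are Brody hyperbolic, and
$X\setminus S$ is complete hyperbolic and hyperbolically embedded in $X$.
\item If $d\geq2$ is an integer with $m(1-1/d)>n$, then every entire curve in
$X$ meets $S$ at some point with multiplicity less than $d$.
\end{enumerate}
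\end{thm}

Finally, the dependence on $n$ disappears if enough linear sections of
codimension two are hyperbolic. This is the only place where we use \cite{ghx2}.

\begin{thm}\label{net}
Suppose that $H$ belongs to a net in $|L|$ in which every pencil has Brody
hyperbolic base locus. Let $d$ divide $m$, and let
$m\geq d\lceil\frac{4}{d-1}\rceil$. Then there are smooth divisors in
$|L^{\otimes m}|$, arbitrarily close to $mH$, whose degree $d$ cyclic covers are
Brody hyperbolic.
\end{thm}

\subsection*{Structure of the paper}
We start from Liu's degeneration of $X$ to a cone over $H$, and from his
dimension count, which goes back to Zaidenberg \cite{zai}. Liu arranges that the
cyclic cover of the cone is hyperbolic. In our range it usually is not, because
some generators are covered by rational or elliptic curves. We show that these
curves are not limits of entire curves in the nearby covers. Such a limit must
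pass through the vertex, and rescaling there produces an affine line in
$X\setminus H$ whose point at infinity is the foot of the generator. For a
generic deformation no such affine line exists.

Section~\ref{families} sets up the deformations and studies affine lines.
Section~\ref{proofs} gives a criterion for hyperbolicity
(Theorem~\ref{criterion}) and proves Theorems~\ref{main}, \ref{lower},
\ref{complement} and~\ref{net}. Section~\ref{examples} proves
Theorem~\ref{sharp}.

\subsection*{Notation}
We work over $\bC$ and take the notions of hyperbolicity from \cite{kob}. The
cyclic cover branched along $(\sigma=0)\in|L^{\otimes m}|$ is the subscheme
$y^d=\sigma$ of the total space of $L^{\otimes m/d}$. We put
\[
\lambda:=m(1-1/d).
\]
If $d$ divides $m$, then $\lambda$ is an integer, and
$m\geq d\lceil\frac{a}{d-1}\rceil$ is equivalent to $\lambda\geq a$.

Convergence of maps is locally uniform. We use the Brody--Zalcman lemma
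\cite{bro,zal} for maps to a projective variety in two forms. A sequence of
entire curves has a subsequence that converges, after affine changes of
variable, to an entire curve. If a sequence of maps $f_j$ on a plane domain has
no convergent subsequence, then there are points $z_j$ in a compact subset and
numbers $r_j\to0$ such that a subsequence of $f_j(z_j+r_j\zeta)$ converges to an
entire curve.

\section{Deformations and Affine Lines}\label{families}

In this section and the next, $X$, $L$, $H$ are as in the introduction, and
$n\geq2$.

\subsection{Small deformations}
Let $s\in H^0(X,L)$ define $H$. Let $s_1,\dots,s_N$ be a basis of $H^0(X,L)$,
and let $\phi:X\to\bP^{N-1}$ be the finite morphism that it defines. Given
homogeneous polynomials $F_1,\dots,F_m$ in $N$ variables with $\deg F_i=i$, set
\[
\sigma_t:=s^m+\sum_{i=1}^m t^iF_i(s_1,\dots,s_N)\,s^{m-i},
\qquad S_t:=(\sigma_t=0).
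\]

\begin{defn}[{\cite[Definition 10]{liu}}]\label{generic}
A statement holds for a \textit{generic small deformation} of $mH$ if, for every
$(F_i)$ in a non-empty Zariski open set, it holds for $S_t$ whenever $t\neq0$ is
small enough in terms of $(F_i)$.
\end{defn}

For $x\in H$, choose $\xi\in\bC^N$ representing $\phi(x)$ and put
\[
P_x(w):=w^m+\sum_{i=1}^m F_i(\xi)\,w^{m-i}.
\]
Another choice of $\xi$ rescales the roots, so their multiplicities depend only
on $x$. Let $l_x$ be the number of distinct roots. The following is the count of
\cite[Lemma 14]{liu}, applied to a subvariety of $H$.

\begin{lem}\label{count}
Let $V\subset H$ be Zariski closed of dimension at most $k$. For generic
$(F_i)$, we have $l_x\geq m-k$ for all $x\in V$.
\end{lem}

\begin{proof}
In the space $\bA^m$ of monic polynomials of degree $m$, those with fewer than
$m-k$ distinct roots form a closed set of codimension at least $k+1$. For fixed
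$\xi\neq0$, the map $(F_i)\mapsto P_x$ is affine and surjective. So the pairs
$((F_i),x)$ with $x\in V$ and $l_x<m-k$ form a closed set whose dimension is
smaller than that of the space of all $(F_i)$.
\end{proof}

\subsection{Affine lines}

\begin{defn}
An \textit{affine line} is a morphism $\ell:\bP^1\to X$ with
$\ell^{-1}(H)=\{\infty\}$. Its \textit{degree} is $\deg\ell^*L$ and its
\textit{endpoint} is $\ell(\infty)$. For $x\in H$, let $e(x)$ be the least degree
of an affine line with endpoint $x$, and let $e(x)=\infty$ if there is none. For
an integer $e\geq1$, let $A_e$ be the Zariski closure of
$\{x\in H: e(x)\leq e\}$.
\end{defn}

We call $(X,L)$ a \textit{scroll} if $X$ is a $\bP^1$-bundle over a curve and
$L$ has degree one on the fibers. The next lemma belongs to classical adjunction
theory (see \cite{bs}), and we include a proof.

\begin{lem}\label{nef}
If $(X,L)$ is not a scroll, in particular if $n\geq3$, then $K_X+L$ is nef.
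\end{lem}

\begin{proof}
Suppose that $K_X+L$ is not nef. The cone theorem \cite[Theorem 3.7]{km} gives
an extremal ray $R$ with $(K_X+L)\cdot R<0$, and its contraction $\pi:X\to W$
onto a normal variety. Since $H$ contains no rational curve, $K_H=(K_X+L)|_H$ is
nef by Mori's theorem \cite[Theorem 1.13]{km}. Hence $\pi|_H$ is finite. As $H$
is ample, the fibers of $\pi$ have dimension at most one.

Every curve $C$ with class in $R$ has $-K_X\cdot C>L\cdot C\geq1$, so the length
of $R$ is at least $2$. The Ionescu--Wi\'sniewski inequality
\cite[Theorem 1.1]{wis} states that
$\dim E+\dim F\geq n+\mathrm{length}(R)-1$, where $E$ is the union of the
contracted curves and $F$ is a component of a non-trivial fiber. Thus $E=X$. A
general fiber $C$ is then a smooth rational curve with $K_X\cdot C=-2$, and so
$L\cdot C=1$.

If $n=2$, then $(X,L)$ is a scroll. Let $n\geq3$. The morphism $H\to W$ is
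finite and birational, hence an isomorphism, so $L|_H\cong\pi^*M|_H$ for a line
bundle $M$ on $W$. By the Lefschetz theorem, $H^2(X,\bZ)\to H^2(H,\bZ)$ is
injective. Hence $L$ and $\pi^*M$ are numerically equivalent, which contradicts
$L\cdot C=1$.
\end{proof}

\begin{prop}\label{thin}
If $(X,L)$ is not a scroll, then $\dim A_e\leq n-2$ for every $e$.
\end{prop}

\begin{proof}
Otherwise $A_e=H$, because $H$ is irreducible. Affine lines of degree at most
$e$ form a constructible subset of a scheme of finite type. So there are a
smooth variety $M$ of dimension $n-1$ and a morphism
$\Lambda:M\times\bP^1\to X$ such that $D:=M\times\{\infty\}$ equals
$\Lambda^{-1}(H)$ as a set and dominates $H$. The closure of the image of
$\Lambda$ is irreducible and strictly contains $H$, so $\Lambda$ is dominant.
Pulling back logarithmic $n$-forms gives a non-zero map
\[
\Lambda^*\cO_X(K_X+H)\longrightarrow\cO(K_{M\times\bP^1}+D).
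\]
Restricting to a general curve $\{a\}\times\bP^1$, we find an affine line on
which $K_X+L$ has degree at most $-1$. This contradicts Lemma~\ref{nef}.
\end{proof}

Affine lines will arise as bubbles. The next lemma is a case of Gromov
compactness in which we keep track of the endpoint, and we prove it directly.

\begin{lem}\label{bubble}
Let $x\in H$ satisfy $s_1(x)\neq0$, and let $\Delta$ be the unit disc. Let
$f_j:\Delta\to X\setminus H$ be holomorphic maps that converge to the constant
$x$ on $\Delta\setminus\{0\}$. Suppose that each $s_1\circ f_j$ has exactly
$e\geq1$ zeros in $|z|\leq1/2$, counted with multiplicity. Then $e(x)\leq e$.
\end{lem}

\begin{proof}
We use induction on $e$. Choose a closed embedding $\theta$ of the affine
variety $(s_1\neq0)$ in some $\bC^r$, with $\theta(x)=0$. For some $k$, its
coordinates have the form $\tau/s_1^k$ with $\tau\in H^0(X,L^{\otimes k})$. The
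neighborhood $U:=\{\|\theta\|<1\}$ of $x$ is relatively compact in
$(s_1\neq0)$. Put
\[
K_j:=\{z: |z|\leq1/2,\ f_j(z)\notin U\}.
\]
These compact sets shrink to $0$, and for large $j$ they contain a neighborhood
of each of the $e$ zeros. So $\rho_j:=\operatorname{diam}K_j$ is positive and
tends to $0$. Choose $a_j\in K_j$, and for large $j$ define
\[
h_j(\zeta):=f_j(a_j+\rho_j\zeta),\qquad |\zeta|\leq R_j:=1/(4\rho_j).
\]
Then $\|\theta\circ h_j\|<1$ on $1<|\zeta|\leq R_j$, and the supremum of
$\|\theta\circ h_j\|$ on $|\zeta|=R_j$ tends to $0$.

The zeros $\zeta_{j,1},\dots,\zeta_{j,e}$ of $s_1\circ h_j$ lie in
$|\zeta|\leq1$. We may assume that they converge to points
$\zeta_1,\dots,\zeta_e$, and we let $Z$ be the set of these points. The maps
\[
\prod_{i=1}^e(\zeta-\zeta_{j,i})^k\cdot\theta(h_j(\zeta))
\]
are holomorphic. By the maximum principle they are bounded by $(R+1)^{ke}$ on
$|\zeta|\leq R$ whenever $1<R\leq R_j$. Hence a subsequence of $\theta\circ h_j$
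converges on $\bC\setminus Z$ to a map $\Theta$ that is meromorphic on $\bC$. It
is bounded on $|\zeta|>1$, so it is rational. The mean values of
$\theta\circ h_j$ on the circles $|\zeta|=2$ and $|\zeta|=R_j$ agree, so
$\Theta(\infty)=0$. Thus $h_j$ converges on $\bC\setminus Z$ to a morphism
$\ell:\bP^1\to X$ with $\ell(\infty)=x$.

Suppose that $\ell$ is not constant. Since $H$ is Brody hyperbolic,
$\ell^{-1}(H)$ is finite. So on every large circle the maps $h_j$ converge
uniformly in the affine variety $X\setminus H$. By the maximum principle they
converge in $X\setminus H$ on all of $\bC$. Hence $\ell$ is an affine line with
endpoint $x$. By Hurwitz's theorem $s_1\circ\ell$ has exactly $e$ zeros, so
$\ell$ has degree $e$.

Suppose that $\ell$ is constant. The sets $(K_j-a_j)/\rho_j$ have diameter one
and accumulate only on $Z$, so $Z$ has at least two points. On a small disc
about $\zeta_1$, the maps $h_j$ then satisfy the hypotheses of the lemma with a
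positive number of zeros smaller than $e$. This case cannot occur for $e=1$, and
for $e>1$ the induction hypothesis applies.
\end{proof}

\section{Proofs of the Theorems}\label{proofs}

\subsection{Ramification over the roots of a polynomial}
Let $\Gamma$ be a possibly empty set of positive integers that is closed under
addition. A holomorphic function on a domain is a \textit{$\Gamma$-function} if
it vanishes identically or the orders of all its zeros lie in $\Gamma$. By
Hurwitz's theorem, a limit of $\Gamma$-functions is a $\Gamma$-function. An
entire curve $f$ in $X$ is a \textit{$\Gamma$-curve for $S_t$} if
$\sigma_t\circ f$ is a $\Gamma$-function in every local trivialization.

For $\Gamma=\emptyset$ these are the entire curves in $S_t$ and in
$X\setminus S_t$. For $\Gamma=d\bZ_{>0}$ they include the projections of all
entire curves in the degree $d$ cyclic cover.

Let $P$ be a polynomial of degree $m$ with distinct roots
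$\alpha_1,\dots,\alpha_l$, of multiplicities $\mu_1,\dots,\mu_l$. Define
\[
r_i:=\inf\{r\in\bZ_{>0}: r\mu_i\in\Gamma\}\leq\infty,\qquad
c(P):=\sum_{i=1}^l\Bigl(1-\frac1{r_i}\Bigr).
\]

\begin{lem}\label{pole}
Let $w$ be a non-constant meromorphic function on $\bC$ such that $P(w)$ is a
$\Gamma$-function away from the poles. Let $e$ be the least order of a pole of
$w$, with $e=\infty$ if $w$ is entire. Then $c(P)\leq1+1/e$.
\end{lem}

\begin{proof}
Every zero of $w-\alpha_i$ has order at least $r_i$. Nevanlinna's ramification
theorem \cite[Chapter 2]{hay} therefore gives
$\sum_i(1-1/r_i)+(1-1/e)\leq2$.
\end{proof}

\begin{lem}\label{numeric}
Let $2\leq d\leq\infty$, and suppose that every element of $\Gamma$ is at least
$d$. Then $c(P)\geq l-m/d$. If moreover $d$ is finite and divides $m$, and
$\Gamma=d\bZ_{>0}$, then the following hold.
\begin{enumerate}
\item If $l\geq m/d+1$, then $r_i>1$ for at least two indices $i$. If in
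addition $d$ is odd, then $c(P)\geq4/3$.
\item If $l\geq m/d+2$ and $d$ is prime to $6$, then $c(P)>2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality follows from $1/r_i\leq\mu_i/d$. For $\Gamma=d\bZ_{>0}$ we
have $r_i=d/\gcd(d,\mu_i)$. In (1), some $\mu_i$ is not divisible by $d$. As $d$
divides $\sum\mu_i$, there is a second one. For odd $d$, each of the two
contributes at least $2/3$. In (2) we have $c(P)\geq2$, and each term of $c(P)$
is less than $1$. So there are at least three non-zero terms, each at least
$4/5$.
\end{proof}

\subsection{A criterion for hyperbolicity}
Liu's argument applies when $c(P_x)>2$ for all $x\in H$. The following theorem
needs that inequality only at endpoints of affine lines of degree one. It does
not require $(F_i)$ to be generic.

\begin{thm}\label{criterion}
Suppose that
\begin{equation}\label{crit}
c(P_x)>1+\frac1{e(x)}\qquad\text{for all }x\in H.
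\end{equation}
Then for all sufficiently small $t\neq0$ there is no $\Gamma$-curve for $S_t$.
\end{thm}

\begin{proof}
Suppose that $f_j$ is a $\Gamma$-curve for $S_{t_j}$, where $0\neq t_j\to0$. Put
\[
g_j:=[s:t_js_1:\dots:t_js_N]\circ f_j:\bC\to\bP^N.
\]
Let $p$ be the projection from $v:=[1:0:\dots:0]$, so that
$p\circ g_j=\phi\circ f_j$. As $\phi$ is finite, $g_j$ is not constant. After
affine changes of variable and passing to a subsequence, $g_j$ converges to an
entire curve $g$. The set $E:=g^{-1}(v)$ is closed and discrete.

We first show that $g$ lies in a line through $v$. On a compact subset of
$\bC\setminus E$, the quotients $|s(f_j)|/\max_i|s_i(f_j)|$ are $O(|t_j|)$, so
$f_j$ approaches $H$ there. Since $H$ contains no entire curve, the
Brody--Zalcman lemma shows that a subsequence of $f_j$ converges to a
holomorphic map $h:\bC\setminus E\to H$. The map $\phi\circ h=p\circ g$ extends
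holomorphically across $E$. As $\phi$ is finite, near each point of $E$ the map
$h$ takes values in a compact subset of one of the affine varieties
$(s_i\neq0)$. So $h$ extends to $\bC$ by Riemann's theorem, and it is therefore
a constant $x\in H$.

We may assume that $s_1(x)\neq0$. Take $\xi_i=(s_i/s_1)(x)$ in the definition of
$P_x$. Then $g=[w:1:\xi_2:\dots:\xi_N]$ for a non-constant meromorphic function
$w$ whose set of poles is $E$. On $\bC\setminus E$ we have
\[
\frac{s}{t_js_1}\circ f_j\longrightarrow w,\qquad
\frac{\sigma_{t_j}}{(t_js_1)^m}\circ f_j\longrightarrow P_x(w).
\]
Hence $P_x(w)$ is a $\Gamma$-function on $\bC\setminus E$. By Lemma~\ref{pole}
and \eqref{crit}, $w$ has a pole $z_0$ of order $e<e(x)$.

Choose a disc $D$ about $z_0$ on whose closure $w$ has no zero and no other
pole. The zeroth coordinate of $g$ does not vanish on $\overline D$. So for
large $j$ we have $f_j(\overline D)\subset X\setminus H$, and the holomorphic
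functions $(t_js_1/s)\circ f_j$ converge to $1/w$ uniformly on $\overline D$.
Thus $s_1\circ f_j$ has exactly $e$ zeros in $D$, and they tend to $z_0$. Since
$f_j\to x$ on $D\setminus\{z_0\}$, Lemma~\ref{bubble} gives $e(x)\leq e$, a
contradiction.
\end{proof}

\subsection{Proofs}
In the next three proofs we use only that $(X,L)$ is not a scroll. For any given
$e$, Lemma~\ref{count} and Proposition~\ref{thin} show that generic $(F_i)$
satisfy
\begin{equation}\label{roots}
l_x-\frac md\geq
\begin{cases}
\lambda-n+1&\text{for all }x\in H,\\
\lambda-n+2&\text{for all }x\in A_e.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{complement}]
For (2), take $\Gamma=\{d,d+1,\dots\}$. For (1), take $\Gamma=\emptyset$,
$d=\infty$ and $\lambda=m$. In both cases $\lambda>n$. Choose an integer
$e\geq1/(\lambda-n)$, and assume \eqref{roots}. By Lemma~\ref{numeric},
$c(P_x)>2$ for $x\in A_e$. For $x\in H\setminus A_e$ we have
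\[
c(P_x)\geq1+(\lambda-n)\geq1+\frac1e>1+\frac1{e(x)}.
\]
So Theorem~\ref{criterion} applies. The last assertion of (1) follows from the
theorem of Green \cite{gre} and Howard, by which $X\setminus S$ is complete
hyperbolic and hyperbolically embedded whenever $S$ and $X\setminus S$ are Brody
hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{lower}(1)]
Theorem~\ref{main}(1) follows from Theorem~\ref{complement}(2). In the other two
statements $d$ is odd and $\lambda\geq n$. Take $\Gamma=d\bZ_{>0}$ and assume
\eqref{roots} with $e=3$. It suffices to check \eqref{crit}.

For $x\in H\setminus A_3$, Lemma~\ref{numeric}(1) gives
$c(P_x)\geq4/3>1+1/e(x)$. For $x\in A_3$ we have $l_x\geq m/d+2$. If $d$ is prime
to $6$, then $c(P_x)>2$ by Lemma~\ref{numeric}(2). This proves
Theorem~\ref{main}(2).

For any odd $d$ we still have $c(P_x)\geq2$ on $A_3$, which is enough when
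$x\notin A_1$. Let $W$ be the closure of the union of the lines in $X$. No line
lies in $H$, so no component of $W$ does. If $\dim W\leq n-2$, then
$A_1\subset W\cap H$ has dimension at most $n-3$. By Lemma~\ref{count}, generic
$(F_i)$ then satisfy $c(P_x)\geq\lambda-n+3>2$ on $A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(2)]
Take $\Gamma=d\bZ_{>0}$. By \eqref{roots} we may assume that $l_x\geq m/d+1$ on
$H$. Suppose that $f_j$ is a $\Gamma$-curve for $S_{t_j}$, where
$0\neq t_j\to0$. This time we reparametrize so that $f_j$ converges to an entire
curve $f$ in $X$. By hypothesis $f$ meets $H$ without lying in it. Let
$x=f(z_0)\in H$, say with $s_1(x)\neq0$. On a small disc about $z_0$ we can
write
\[
(s/s_1)(f_j(z))=u_j(z)\prod_{i=1}^e(z-z_{j,i}),
\]
where $e\geq1$, $z_{j,i}\to z_0$, and $u_j$ converges to a function without
zeros. Choose $\rho_j>0$ with
$\prod_i\max(\rho_j,|z_{j,i}-z_{j,1}|)=|t_j|$. Then $\rho_j\to0$, and
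\[
\frac{s}{t_js_1}\bigl(f_j(z_{j,1}+\rho_j\zeta)\bigr)
=\frac{|t_j|}{t_j}\,u_j(z_{j,1}+\rho_j\zeta)
\prod_{i=1}^e
\frac{\rho_j\zeta+z_{j,1}-z_{j,i}}{\max(\rho_j,|z_{j,i}-z_{j,1}|)}.
\]
Each factor of the product is an affine function whose larger coefficient has
modulus one, and the first factor is $\zeta$. So a subsequence converges to a
non-constant polynomial $q$. As in the proof of Theorem~\ref{criterion},
$P_x(q)$ is a limit of $\Gamma$-functions. By Lemma~\ref{numeric}(1), there are
$\alpha\neq\beta$ such that all zeros of $q-\alpha$ and $q-\beta$ are multiple.
Then $q'$ has at least $\deg q$ zeros with multiplicity, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net}]
Let $s,s',s''$ span the net. Let $T=(F=0)$ be a smooth plane curve of degree
$m$, and let $Z\to\bP^2$ be the degree $d$ cyclic cover branched along $T$. The
canonical bundle of $Z$ is the pullback of $\cO(\lambda-3)$, so it is ample. By
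\cite[Theorem 1.1]{ghx2}, the entire curves on a smooth projective surface of
general type lie in finitely many algebraic curves. So those of $Z$ lie over a
plane curve $C$. Choose coordinates with $[1:0:0]\notin C\cup T$ and
$F(1,0,0)=1$. The divisors $S'_t:=(F(s,ts',ts'')=0)$ tend to $mH$ as $t\to0$.

Let $f:\bC\to X$ be the projection of an entire curve in the cyclic cover
branched along $S'_t$, with $t\neq 0$. As $f$ does not lie in the base locus of
a pencil, the map $g=[s:ts':ts'']\circ f$ is defined and non-constant. Removing
the common zeros of its coordinates changes the orders of the zeros of $F$ by
multiples of $m$, so $g$ lifts to $Z$. Hence $g(\bC)\subset C$, and
$|s|\leq K|t|\max(|s'|,|s''|)$ along $f$, with $K$ depending only on $C$. By the
Brody--Zalcman lemma, some neighborhood of $H$ contains no entire curve. So the
cover is Brody hyperbolic for small $t\neq0$. Brody hyperbolicity is open in
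proper families \cite[3.11.1]{kob}, so by Bertini's theorem we may replace
$S'_t$ by a nearby smooth divisor.
\end{proof}

\section{Optimality and Examples}\label{examples}

\subsection{Hypersurfaces containing a cone}
Let $V\subset(x_0=0)\subset\bP^r$ be a projective variety of dimension $k$. The
lines joining $p=[1:0:\dots:0]$ to the points of $V$ are the \textit{generators}
of the cone over $V$.

\begin{lem}\label{special}
Let $a_i\geq1$ and $b_i\geq0$ be finitely many integers with $\sum a_ib_i=m$ and
$\sum b_i\geq m-k$. For every form $\Phi$ of degree $m$ on $\bP^r$, there is a
generator on which $\Phi$ restricts to $\prod q_i^{a_i}$, where $q_i$ is a binary
form of degree $b_i$, possibly zero.
\end{lem}

\begin{proof}
The products $\prod q_i^{a_i}$ form a closed set, namely the cone over the image
of a morphism $\prod\bP^{b_i}\to\bP^m$. As $V$ is projective, the assertion is a
closed condition on $\Phi$. So we may assume that $\Phi(1,0,\dots,0)=1$.

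Let $\widehat V\subset\bC^r$ be the affine cone over $V$. Consider the tuples
$(v,(q_i))$, where $v\in\widehat V$ and $q_i(w)$ is monic of degree $b_i$. They
form a variety of dimension $k+1+\sum b_i>m$. The identity
$\Phi(w,v)=\prod q_i(w)^{a_i}$ of monic polynomials in $w$ amounts to $m$
equations. It has exactly one solution with $v=0$, given by $q_i=w^{b_i}$. The
solution set has positive dimension at this point, so there is a solution with
$v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Masuda and Noguchi \cite{mn}, there is a Brody hyperbolic hypersurface
$(G(x_1,\dots,x_{n+1})=0)$ in $\bP^n$, of some degree $\delta$. It stays
hyperbolic under small changes of $G$ \cite[3.11.1]{kob}, so we may take $G$ in
any given non-empty Zariski open set. Put
\[
X:=\bigl(x_0^{\delta-1}x_1+G(x_1,\dots,x_{n+1})=0\bigr)\subset\bP^{n+1},
\qquad H:=X\cap(x_0=0).
\]
As $G$ varies, these equations span a linear system whose only base point is
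$p$, and $X$ is smooth at $p$. By Bertini's theorem we may assume that $X$ and
$H$ are smooth. The divisor $H$ is Brody hyperbolic, and $X\cap(x_1=0)$ is a
cone with vertex $p$ over a variety of dimension $k=n-2$.

We apply Lemma~\ref{special} to the following factorizations, in which $q_b$ and
$q_b'$ have degree $b$, and $u$ has the degree that makes the total equal to $m$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline
\text{condition}&\text{factorization}&\sum b_i&\text{curve}\\
\hline
\text{none}&q_1(q_1')^{d-1}u^d&m/d+1&\eta^d=q_1(q_1')^{d-1}\\
3\mid d&q_3^{d/3}u^d&m/d+2&\eta^3=q_3\\
4\mid d&q_2^{d/4}q_1^{d/2}u^d&m/d+2&\eta^4=q_2q_1^2\\
2\mid d,\ m\geq2d&q_4^{d/2}u^d&m/d+2&\eta^2=q_4\\
\hline
\end{array}
\]
By the Riemann--Hurwitz formula, every component of a curve in the last column
has geometric genus at most one, for any choice of the forms. Suppose that the
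equation of $S$ has one of these factorizations on a generator. Then $y=\eta u$
maps the corresponding curve to the cyclic cover, and its image dominates the
generator. So the cover contains a rational or elliptic curve.

Every $S\in|\cO_X(m)|$ is cut out by a form of degree $m$. The condition
$\sum b_i\geq m-k$ reads $\lambda\leq n-1$ in the first row and $\lambda\leq n$
in the others. If neither condition of Theorem~\ref{main} holds, then either
$\lambda\leq n-1$, or $\lambda=n$ and $d$ is divisible by $2$ or $3$. Hence some
row applies, unless $\lambda=n$, $m=d$, and $d$ is even but divisible by neither
$3$ nor $4$. This is the excluded case, and (1) follows.

For (2), let $2\leq m\leq n$. Lemma~\ref{special} gives a generator on which the
equation of $S$ is $q_1(q_1')^{m-1}$. This generator lies in $S$ or meets it in
at most two points. For $m=1$ the same holds for every generator.
\end{proof}

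\begin{rem}\label{open}
Let $m=d=n+1\equiv\pm2\pmod{12}$, which first happens for $n=9$. No row of the
table applies. Theorem~\ref{criterion} does not apply either. Indeed, by
Lemma~\ref{special} for the cone over $\phi(H)$, some $P_x$ is the $(d/2)$-th
power of a quadratic polynomial, and then $c(P_x)\leq1$. We do not know whether
$Y$ is always Brody hyperbolic in this case. By Theorem~\ref{lower}(2), it is so
whenever $X\setminus H$ is.
\end{rem}

\subsection{Surfaces}
The proofs in Section~\ref{proofs} show that Theorems~\ref{main}, \ref{lower}
and~\ref{complement} also hold for $n=2$ when $(X,L)$ is not a scroll. This
exception is necessary.

\begin{expl}\label{scroll}
Let $C$ be a smooth projective curve of genus at least $2$, and let $A$ be very
ample on $C$. Take $X=\bP^1\times C$ and $L=\cO(1)\boxtimes A$. A smooth
$H\in|L|$ is isomorphic to $C$, so it is Brody hyperbolic.

A section of $L^{\otimes m}$ is a binary form of degree $m$ with coefficients in
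$H^0(C,A^{\otimes m})$. If $\sum b_i\geq m-1$, the set of products
$\prod q_i^{a_i}$ is defined by at most one homogeneous equation in the
coefficients. Such an equation pulls back to a section of a positive power of
$A$, which has a zero. So Lemma~\ref{special} holds with $k=1$ for the rulings of
$X$.

The pairs $(d,m)$ with $d\mid m$ and $\lambda\leq3$ are $(2,2)$, $(2,4)$,
$(2,6)$, $(3,3)$ and $(4,4)$. For each of them, the table shows that every cyclic
cover contains a rational or elliptic curve. Likewise, $S$ and $X\setminus S$
are never both Brody hyperbolic for $m\leq3$. Hence the bounds $\lambda\geq4$
and $m\geq4$ of Theorem~\ref{liu} are optimal for this surface. In a
base-point-free net containing $H$, every pencil has finite base locus, so the
constant $4$ in Theorem~\ref{net} is optimal as well.
\end{expl}

\end{document}
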